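# Toroidal compactifications of Hilbert–Blumenthal Kuga–Sato varieties by theta functions

Claude

*Autonomous unpublished manuscript*

This article gives a new proof of the main theorem of Dimitrov and Tilouine [DT, Théorème 6.4]. That theorem compactifies the powers $\mathcal A^s$ of the universal Hilbert–Blumenthal abelian variety over $\mathbb Z[1/\mathrm N(\mathfrak n)]$ and computes their relative logarithmic Hodge cohomology.

The proof in [DT] follows Faltings and Chai [FC, VI.1]. One checks that certain torus embeddings are weak relatively complete models, invokes the main theorem on such models, algebraizes and glues the resulting schemes, and computes the cohomology of the torus embeddings. Lan [L1] treats PEL families by another route, through the boundary of a larger moduli problem.

Two observations shorten the argument. First, the compactification is the Proj of a sheaf of theta functions with an explicit basis near the boundary. Only submodules of a vector bundle have to be glued, and the theory of weak relatively complete models is not needed. Second, doubling the exponents of monomials embeds the part of weight $\alpha$ of the cohomology in the part of weight $2\alpha$. Finite generation then kills all nonzero weights at once.

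We take as given the compactified base with its semi-abelian scheme, and the Fourier expansion of theta functions on that scheme. Both are stated in Section 1, and neither concerns a compactification of $\mathcal A^s$. Otherwise we use standard facts on torus embeddings [KKMS], formal schemes and descent [EGA].

Several ingredients are borrowed.

- The formal quotient of Section 2 is Mumford's [M].
- Its description by theta functions over a single complete or analytic base is well known; see [AN], [GS, §2] and [EGS, §3].
- Cutting out a coherent sheaf by a polarization function goes back to Tai [AMRT, IV]; see also [FC, V.5] and [L3]. The support condition we impose is the one met for Jacobi forms in [Kr] and [DT, §8].
- The split multiplication map is Fujino's tool for toric vanishing theorems [Fu].

The contribution here is the use of these ingredients to replace the global construction and the cohomology computation.

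**Contents**

1. Theta functions at the boundary of the Hilbert modular variety
2. Quotients of torus embeddings
3. Compactification of the Kuga–Sato varieties

## 1. Theta functions at the boundary of the Hilbert modular variety

References: [R], [D], [FC, II–III].

### Notation.

Let $F$ be a totally real field of degree $d$, with ring of integers $\mathfrak o$ and different $\mathfrak d$. Write $\mathfrak f^*=\mathfrak f^{-1}\mathfrak d^{-1}$ and $\Delta=\mathrm N(\mathfrak{dn})$. Let $M$ be the fine moduli scheme of level $\Gamma_1^1(\mathfrak c,\mathfrak n)$ of [DT]. It is defined over $\mathbb Z[1/\mathrm N(\mathfrak n)]$ and smooth over $\mathbb Z[1/\Delta]$. Let $\mathcal A$ be its universal abelian scheme, with polarization $\lambda:\mathcal A\otimes\mathfrak c\simeq\mathcal A^t$.

Fix smooth $\mathfrak o^\times$-admissible fans $\Sigma$ of $(F\otimes\mathbb R)_+$, one for each cusp. Let $B=\overline M$ be the corresponding toroidal compactification, $D$ its boundary, and $\mathfrak G/B$ the semi-abelian extension of $\mathcal A$. Put $\underline\omega=e^*\Omega^1_{\mathfrak G/B}$, and let $\underline\omega^\vee$ be its dual over $\mathfrak o\otimes\mathcal O_B$. Then $\mathfrak{cd}^{-1}\otimes_{\mathfrak o}\underline\omega^\vee=\operatorname{Lie}\mathfrak G\otimes_{\mathfrak o}\mathfrak c$.

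Fix $s\ge1$ and $\mu_1,\dots,\mu_s\in\mathfrak c_+$. Let $\mathcal L_{\mu_i}$ be the pull-back of the Poincaré sheaf by $(\mathrm{id},\lambda\circ\mu_i)$, and put
$$G=\mathfrak G^s,\qquad \mathcal N=\bigotimes_i\mathrm{pr}_i^*\mathcal L_{\mu_i}.$$
Since $B$ is regular along $D$, the sheaf $\mathcal N$ extends uniquely to a rigidified invertible sheaf on $G$, also denoted $\mathcal N$.

A cusp comes with ideals $\mathfrak b$, $\mathfrak a=\mathfrak{bc}$ and $X\supset\mathfrak{ab}$. Put $Y=\mathfrak b^s$, and let $T$ be the split torus with characters $\mathfrak X^\alpha$, $\alpha\in\mathfrak a^s$. We abbreviate
$$\alpha\beta=\sum\alpha_i\beta_i,\qquad \mu\beta=(\mu_i\beta_i)_i,\qquad \mu\beta^2=\sum\mu_i\beta_i^2 .$$

### Local charts.

Let $\sigma\ne0$ be a cone of $\Sigma$, with primitive generators $\xi_1^*,\dots,\xi_r^*\in X^*$. Completing these to a basis of $X^*$ gives coordinates
$$A_\sigma=\mathbb Z[q^\xi;\ \xi\in X\cap\check\sigma]=\mathbb Z[t_1,\dots,t_r,t_{r+1}^{\pm1},\dots,t_d^{\pm1}].$$
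Put $t=t_1\cdots t_r$, and let $R_\sigma$ be the $t$-adic completion of $A_\sigma$.

By the construction of $(B,\mathfrak G)$ in [R] and [D], the completion of $B$ along $D$ has a finite étale covering by *charts* $\operatorname{Spf}R$. Each is a connected affine open of some $\operatorname{Spf}R_\sigma\hat\otimes\,\mathbb Z[1/\mathrm N(\mathfrak n),\zeta]$, where $\zeta$ is a root of unity attached to the cusp. We take them small enough to map into affine opens of $B$. They have the following properties.

- The divisor $D$ is given by $t=0$. Every point of $D$ comes from a point $t_1=\dots=t_r=0$ of some chart.
- The scheme $\mathfrak G_R$ is Mumford's quotient of $\mathbb G_m\otimes\mathfrak a^*$ by the periods $q^{\mathfrak b}$. In particular the $t$-adic completions $\widehat G$ and $\widehat T$ are identified as formal groups.
- Étale locally on their overlap, two charts differ by a Galois automorphism on $\zeta$ and a substitution
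$$q^\xi\mathfrak X^\alpha\longmapsto \varepsilon(\xi)\,q^{u^2\xi}\mathfrak X^{u\alpha}.\tag{1}$$
Here $u$ lies in a finite-index subgroup $\mathcal U\subset\mathfrak o^\times$ attached to the cusp, and $\varepsilon$ is a character of $X/\mathfrak{ab}$.

Each $R$ is a regular domain, flat over $R_\sigma$ and over $B$. The schemes $\operatorname{Spec}R$, together with $M$, form an fpqc covering of $B$.

### Fourier expansions.

Let $R$ be a chart and $K$ its fraction field. On $\widehat G=\widehat T$, the sheaf $\mathcal N$ has a unique cubical trivialization invariant under $[-1]$. By uniqueness it is compatible with (1). It turns sections of $\mathcal N^n$ into Fourier series $\sum a_\alpha\mathfrak X^\alpha$, compatibly with products.

**Theorem 1.1** ([FC, II.4.1 and III.7]; see also [L2, Ch. 4] and the account in [Ka]). *For $n\ge1$, Fourier expansion identifies $\Gamma(G_K,\mathcal N^n)$ with the space of formal series $\sum a_\alpha\mathfrak X^\alpha$, with $a_\alpha\in K$, such that*
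$$a_{\alpha+2n\mu\beta}=q^{\alpha\beta+n\mu\beta^2}a_\alpha\qquad(\alpha\in\mathfrak a^s,\ \beta\in Y).$$

Over $\mathbb C$ this is the classical functional equation of theta functions. Fix $k\geq1$. A basis of $\Gamma(G_K,\mathcal N^{kn})$ is formed by the series
$$\theta_{n,\alpha}=\sum_{\beta\in Y}q^{\alpha\beta+nk\mu\beta^2}\,\mathfrak X^{\alpha+2nk\mu\beta},$$
where $\alpha$ runs through representatives of $\mathfrak a^s/2nk\mu Y$. Sums indexed by theta series will always run over such representatives.

**Lemma 1.2.** *An element of $\Gamma(G_K,\mathcal N^{kn})$ whose expansion is a regular function on $\widehat T$ extends to $G_R$. Moreover*
$$\Gamma(\mathcal A^s_{R[1/t]},\mathcal N^{kn})=\bigoplus_\alpha R[1/t]\,\theta_{n,\alpha}.$$

**Proof.** By faithful flatness of completion, such an element is regular at all points of $G_R$ above $t=0$. The scheme $G_R$ is regular with irreducible fibres, so the polar divisor is a union of inverse images of prime divisors of $\operatorname{Spec}R$. Each of these prime divisors meets $t=0$, because $R$ is $t$-adically complete. Hence the polar divisor is empty.

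The forms $\beta\mapsto\operatorname{Tr}(\xi_j^*\mu\beta^2)$ are positive definite, so $t^m\theta_{n,\alpha}$ is regular on $\widehat T$ for large $m$. This gives one inclusion. Conversely, a section over $R[1/t]$ has its Fourier coefficients in $R[1/t]$, and these include its coordinates in the basis $\theta_{n,\alpha}$. $\square$

## 2. Quotients of torus embeddings

References: [KKMS], [M].

### Fans and polarization functions.

Put $V=(F\otimes\mathbb R)^s$. The group $Y\rtimes\mathfrak o^\times$ acts on $(F\otimes\mathbb R)\times V$, preserving the lattice $X^*\times(\mathfrak a^*)^s$, by
$$\beta(y,l)=(y,l+y\beta),\qquad u(y,l)=(u^2y,ul).$$
We regard a monomial $w=q^\xi\mathfrak X^\alpha$ also as the linear form $\operatorname{Tr}(\xi y+\alpha l)$. Let $\chi_\beta$ be the form attached to $q^{\mu\beta^2}\mathfrak X^{2\mu\beta}$.

As in [DT], we are given the following data for each cusp. Cones are taken closed.

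- A smooth fan $\widetilde\Sigma$ with support $\{0\}\cup((F\otimes\mathbb R)_+\times V)$. It is stable under $Y\rtimes\mathfrak o^\times$, with finitely many orbits. It is *equidimensional*: each of its cones projects onto a cone of $\Sigma$.
- A *$k$-twisted polarization function* $\varphi$. This function is linear on each cone, integral on lattice points and $\mathfrak o^\times$-invariant, and it satisfies $\varphi\circ\beta=\varphi-k\chi_\beta$. Above each $\sigma\in\Sigma$ it is concave ("convex" in the convention of [KKMS]), and its maximal domains of linearity are the maximal cones above $\sigma$.

Fix $\sigma\ne0$, and consider in this section only the cones $\tau\subset\sigma\times V$. We say that $\tau$ *dominates* $\sigma$ if it projects onto $\sigma$. By equidimensionality, each ray $\rho$ has a primitive generator $(e_\rho\xi_j^*,l_\rho)$, for some $j$ and some integer $e_\rho\ge1$.

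The group $Y$ acts freely on nonzero cones: an element fixing a cone fixes the sum $(y,l)$ of its generators, and $y$ is totally positive. There are finitely many $Y$-orbits, since the stabilizer of $\sigma$ in $\mathfrak o^\times$ is $\{\pm1\}$. The action of $Y$ on $(\sigma\smallsetminus0)\times V$ is proper, so the fan is locally finite away from $0$.

### The quotient attached to a cone.

Let $Z=\bigcup U_\tau\to\operatorname{Spec}A_\sigma$ be the torus embedding over $\mathbb Z$ defined by these cones. Let $\widetilde{\mathcal L}$ be the invertible sheaf for which $\Gamma(U_\tau,\widetilde{\mathcal L}^n)$ is spanned by the monomials $w$ with $w\ge n\varphi$ on $\tau$. The identity $\varphi\circ\beta=\varphi-k\chi_\beta$ shows that $Y$ acts on $(Z,\widetilde{\mathcal L}^n)$ by
$$q^\xi\mathfrak X^\alpha\longmapsto q^{\xi+\alpha\beta+nk\mu\beta^2}\mathfrak X^{\alpha+2nk\mu\beta}.\tag{2}$$
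Thus $\theta_{n,\alpha}$ is the sum of the orbit of $\mathfrak X^\alpha$.

**Proposition 2.1.** *There is a projective $R_\sigma$-scheme $P_\sigma$, with an ample invertible sheaf $\mathcal L$, whose $t$-adic completion is the étale quotient of $(\widehat Z,\widetilde{\mathcal L})$ by $Y$.*

**Proof.** Let $Z_m\subset Z$ be defined by $t^m=0$. Two opens $U_\tau$ and $U_{\tau'}$ meet in $Z_m$ only if $\tau\cap\tau'\ne0$. So there is a subgroup $Y'\subset Y$ of finite index such that each $U_\tau\cap Z_m$ is disjoint from its nontrivial $Y'$-translates. Zariski gluing gives a separated scheme $Z_m/Y'$ of finite type.

The divisor $Z_\rho$ of a ray $\rho$ above $\xi_j^*$ has as its fan the star of $\rho$. This fan is finite, and its support is the full inverse image of $\sigma/\mathbb R\xi_j^*$. Hence $Z_\rho$ is proper over $A_\sigma$, and $\widetilde{\mathcal L}$ is ample on it by strict concavity. Finitely many $Z_\rho$ form a finite surjective cover of $Z_m/Y'$. Therefore $Z_m/Y'$ is proper, and $\widetilde{\mathcal L}$ descends to an ample sheaf on it [EGA, III, 2.6.2].

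The finite group $Y/Y'$ acts freely on this projective scheme. So $Z_m/Y$ exists and is projective, and the sheaf descends again to an ample sheaf. Grothendieck's algebraization theorem [EGA, III, 5.4.5] concludes. $\square$

### A basis of theta functions.

For $n\ge1$ and $\alpha\in\mathfrak a^s$, put
$$m_j(n,\alpha)=\Big\lceil\max_{l\in V}\big(n\varphi(\xi_j^*,l)-\operatorname{Tr}(\alpha l)\big)\Big\rceil,\qquad c_{n,\alpha}=\prod_{j=1}^r t_j^{m_j(n,\alpha)}.$$
The function being maximized is piecewise affine and, by the twisting relation, tends to $-\infty$ quadratically. Its maximum is therefore attained at a point $l_\rho/e_\rho$.

**Proposition 2.2.** *For $n\ge1$,*
$$\Gamma(P_\sigma,\mathcal L^n)=\bigoplus_\alpha R_\sigma\,c_{n,\alpha}\,\theta_{n,\alpha},$$
*and multiplication of sections is multiplication of series.*

**Proof.** By the theorem on formal functions, the left side is $\Gamma(\widehat Z,\widetilde{\mathcal L}^n)^Y$. If $\tau$ dominates $\sigma$, then
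$$\Gamma(U_\tau,\widetilde{\mathcal L}^n)=\bigoplus_{\alpha\in\mathfrak a^s} A_\sigma\,c^\tau_{n,\alpha}\mathfrak X^\alpha,$$
where $c^\tau_{n,\alpha}$ is defined like $c_{n,\alpha}$, with the maxima taken only over the points $l_\rho/e_\rho$ for the rays $\rho$ of $\tau$ above $\xi_j^*$. A section on $\widehat U_\tau$ is thus a series $\sum a_\alpha\mathfrak X^\alpha$ whose quotients $a_\alpha/c^\tau_{n,\alpha}$ lie in $R_\sigma$ and tend to $0$.

Any two maximal cones are joined by a chain of maximal cones whose successive intersections dominate $\sigma$. So a section on $\widehat Z$ is given by a single series, with
$$a_\alpha\in\bigcap_\tau c^\tau_{n,\alpha}R_\sigma=c_{n,\alpha}R_\sigma.$$
By (2), an invariant section is a combination of the $c_{n,\alpha}\theta_{n,\alpha}$.

Conversely, $w=c_{n,\alpha}\mathfrak X^\alpha$ is a global section of $\widetilde{\mathcal L}^n$. Its translate by $\beta$ vanishes along $Z_\rho$ to order
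$$(w\circ\beta+nk\chi_\beta-n\varphi)(e_\rho\xi_j^*,l_\rho).$$
This is a quadratic function of $\beta$ with positive definite leading term. The sum of the translates therefore converges on every $\widehat U_\tau$, and it equals $c_{n,\alpha}\theta_{n,\alpha}$. $\square$

### Cohomology of the structure sheaf.

Let $\widehat R$ be the completion of $R_\sigma$ along $(t_1,\dots,t_r)$, and put $H^a=H^a(P_\sigma,\mathcal O)\otimes\widehat R$. For $l\in(\mathfrak a^*)^s$, let $\partial_l$ be the relative vector field on $\widehat Z/Y$ given by $\partial_l\mathfrak X^\alpha=\operatorname{Tr}(\alpha l)\mathfrak X^\alpha$.

**Proposition 2.3.** *There is an isomorphism of graded algebras $H^\bullet\simeq\bigwedge^\bullet\operatorname{Hom}(Y,\widehat R)$. Under it, the contraction of $c_1(\mathcal L)$ with $\partial_l$ is, up to a universal sign, the homomorphism $\beta\mapsto2k\operatorname{Tr}(\sum\mu_i\beta_il_i)$.*

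**Proof.** Put $J_m=(t_1^m,\dots,t_r^m)$. Modulo $J_m$, the open $U_\tau$ is empty unless $\tau$ dominates $\sigma$. Let $\mathcal K$ be the simplicial set of tuples $(\tau_0,\dots,\tau_p)$ of maximal cones whose intersection dominates $\sigma$, and put
$$C^p=\Big(\prod_{\mathcal K_p}\mathcal O(U_{\tau_0\cap\dots\cap\tau_p})\Big)^Y.$$
The group $Y$ acts freely on $\mathcal K_p$, with finitely many orbits. So $C^\bullet/J_m$ is the Čech complex of an affine étale covering of $P_\sigma$ modulo $J_m$. The theorem on formal functions gives
$$H^a=\varprojlim_m H^a(C^\bullet/J_m).$$

For $n=0$, the action (2) preserves the weight $\alpha$. Hence $C^\bullet=\bigoplus_\alpha C^\bullet_\alpha$, and the projectors $p_\alpha$ act on $H^a$ as orthogonal $\widehat R$-linear idempotents. Since $H^a$ is finitely generated, *only finitely many $p_\alpha$ are nonzero on $H^a$.*

Define additive maps on monomials by
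$$\psi(w)=w^2,\qquad \psi'(w^2)=w,\qquad \psi'(w)=0\ \text{ if $w$ is not a square}.$$
They preserve each $\mathcal O(U_\tau)$. They commute with $Y$, which acts linearly on exponents. So they are endomorphisms of $C^\bullet$, and
$$\psi(J_mC^\bullet)\subset J_{2m}C^\bullet,\qquad\psi'(J_{2m}C^\bullet)\subset J_mC^\bullet .$$
They therefore act on $H^a$, with $\psi'\psi=\mathrm{id}$ and $\psi p_\alpha=p_{2\alpha}\psi$. If $p_\alpha H^a\ne0$, then $p_{2^i\alpha}H^a\neq0$ for every $i\geq 0$, which forces $\alpha=0$. It follows that $H^a=\varprojlim H^a(C_0^\bullet/J_m)$.

The weight-zero part of $\mathcal O(U_\tau)$ is $A_\sigma$ whenever $\tau$ dominates $\sigma$. So $C_0^\bullet$ is the complex of $Y$-invariant cochains of $\mathcal K$ with values in $A_\sigma$. Slicing above an interior point of $\sigma$ identifies $\mathcal K$ with the nerve of a locally finite covering of $V$ by convex polytopes. Thus $\mathcal K$ is contractible, and compatibly with cup products
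$$H^\bullet(C_0^\bullet/J_m)=H^\bullet(Y,A_\sigma/J_m)=\textstyle\bigwedge^\bullet\operatorname{Hom}(Y,A_\sigma/J_m).$$
This proves the first assertion.

For $\tau$ maximal, $\widetilde{\mathcal L}$ is generated on $U_\tau$ by a monomial $q^{\xi_\tau}\mathfrak X^{\alpha_\tau}$ equal to $\varphi$ on $\tau$. The contraction of $c_1(\mathcal L)$ with $\partial_l$ is represented by the coboundary of the non-invariant cochain $\tau\mapsto\operatorname{Tr}(\alpha_\tau l)$. The twisting relation gives $\alpha_\tau-\alpha_{\beta\tau}=2k\mu\beta$, whence the second assertion. $\square$

## 3. Compactification of the Kuga–Sato varieties

### Statement of the theorem.

Let $\Sigma$, $\widetilde\Sigma$, $\varphi$ and $\mu_1,\dots,\mu_s$ be as above.

**Theorem 3.1.** *There is a projective morphism $\overline f:\overline{\mathcal A^s}\to\overline M$, with a relatively ample invertible sheaf $\mathcal L$, such that:*

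*(i) Over $M$, the pair $(\overline{\mathcal A^s},\mathcal L)$ is $(\mathcal A^s,\mathcal N^k)$.*

*(ii) The scheme $\overline{\mathcal A^s}$ has a natural stratification with open stratum $\mathcal A^s$. The strata above a cusp are indexed by the nonzero cones of $\widetilde\Sigma$ modulo $Y\rtimes\mathcal U$. Grouping them gives a stratification indexed modulo $Y\rtimes\mathfrak o^\times$.*

*(iii) The scheme $\overline{\mathcal A^s}$ is smooth over $\mathbb Z[1/\Delta]$, and $E=\overline{\mathcal A^s}\smallsetminus\mathcal A^s$ is a relative normal crossings divisor. The morphism $\overline f$ is semi-stable in the following sense. Étale locally along $E$, it is the product of the identity of $\mathbb G_m^{d-r}$ with $r$ monomial maps in disjoint sets of variables,*
$$t_j=\prod_{\rho\in I_j}x_\rho^{e_\rho},\qquad \gcd_{\rho\in I_j}(e_\rho)=1.\tag{3}$$

*Suppose moreover that $\sigma\times\{0\}\in\widetilde\Sigma$ for every $\sigma\in\Sigma$. Then:*

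*(iv) The scheme $\mathfrak G^s$ is a dense open of $\overline{\mathcal A^s}$, on which $\mathcal L$ is $\mathcal N^k$. It acts on $\overline{\mathcal A^s}$, extending the translations of $\mathcal A^s$.*

*(v) There is an isomorphism $\Omega^1_{\overline{\mathcal A^s}/\overline M}(\operatorname{dlog}\infty)\simeq\overline f^*\underline\omega^{\oplus s}$.*

*(vi) For all $a,b\ge0$ there are canonical isomorphisms*
$$R^a\overline f_*\Big(\bigwedge^b\Omega^1_{\overline{\mathcal A^s}/\overline M}(\operatorname{dlog}\infty)\Big)\simeq\bigwedge^a(\mathfrak{cd}^{-1}\otimes\underline\omega^\vee)^{\oplus s}\otimes\bigwedge^b\underline\omega^{\oplus s}.$$

**Remark 3.2.** Formula (3) makes precise the term "semi-stable" in [DT]. The fibres are reduced exactly when all the $e_\rho$ equal $1$. This is a condition on the fan, and the hypotheses do not force it: for $F=\mathbb Q$ and $s=1$, the rays $(1,m)$ and $(2,2m+1)$, $m\in\mathbb Z$, give a double component. The proof covers both cases.

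### Proof of the theorem: construction.

In the situation of (iv), the function $\varphi(y,0)$ is integral, invariant and linear on each $\sigma$. Subtracting it from $\varphi$ preserves our hypotheses. So in that situation we assume $\varphi(y,0)=0$.

Let $\mathcal E_n$ be the direct image of $\mathcal N^{kn}$ on $M$, and let $\jmath:M\to B$ be the inclusion. For each chart $R$, put
$$S_n(R)=\bigoplus_\alpha R\,c_{n,\alpha}\theta_{n,\alpha}.$$
By Lemma 1.2, this is a finitely generated submodule of the pull-back of $\mathcal E_n$ to $R[1/t]$, and it generates that pull-back.

These submodules agree on overlaps. Indeed, $m_j(n,\alpha)$ depends only on the ray $\xi_j^*$, so passing to a face of $\sigma$ changes $c_{n,\alpha}$ only by a unit. The substitution (1) sends $\theta_{n,\alpha}$ to $\theta_{n,u\alpha}$, and it respects the $m_j$ because $\varphi$ is $\mathfrak o^\times$-invariant.

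Choose a coherent extension $\mathcal F\subset\jmath_*\mathcal E_n$ of $\mathcal E_n$. After twisting it by a multiple of $D$, there is an $m$ such that, in each of the finitely many charts,
$$t^m\mathcal F_R\subset S_n(R)\subset\mathcal F_R.$$
By étale descent on the thickened divisor $mD$, the modules $S_n(R)/t^m\mathcal F_R$ come from a coherent subsheaf of $\mathcal F/\mathcal F(-mD)$. Let $\mathcal S_n\subset\mathcal F$ be its inverse image. It restricts to $\mathcal E_n$ on $M$, and to $S_n(R)$ on each chart.

By Proposition 2.2, $S_n(R)=\Gamma(P_\sigma\otimes R,\mathcal L^n)$, compatibly with products. So the $\mathcal S_n$ form a graded algebra, with $\mathcal S_0=\mathcal O_B$. We define
$$P=\overline{\mathcal A^s}=\operatorname{Proj}_B\bigoplus_{n\ge0}\mathcal S_n,\qquad\mathcal L=\mathcal O(1).$$

A proper scheme with an ample invertible sheaf is the Proj of its ring of sections. Hence $(P,\mathcal L)$ is $(\mathcal A^s,\mathcal N^k)$ over $M$, and it is $(P_\sigma,\mathcal L)\otimes R$ over each chart. By fpqc descent, $P$ is proper over $B$, and $\mathcal L$ is invertible and relatively ample. So $\overline f$ is projective, and (i) holds. The $\mathcal S_n$ are locally free, so $\overline f$ is also flat.

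### Strata and local structure.

The formal schemes $\widehat Z\hat\otimes R$ form an étale covering of the completion of $P$ along $E$, and the covering maps are given by the theta series. On overlaps they therefore differ by elements of $Y$ and by the changes of chart (1). These carry the torus orbit of a cone to the torus orbit of its transform under $Y\rtimes\mathcal U$. The orbits thus descend to a stratification of $E$. A finite union of strata of equal dimension is locally closed, so we may also group them under $\mathfrak o^\times$. This proves (ii).

Let $\tau$ be a maximal cone above $\sigma$. Its rays form a basis of $(X^*\cap\mathbb R\sigma)\times(\mathfrak a^*)^s$. In the dual coordinates $x_\rho$, the map $U_\tau\to\operatorname{Spec}A_\sigma$ is (3), where $I_j$ is the set of rays of $\tau$ above $\xi_j^*$. The projection of lattices is surjective, so there are integers $n_\rho$ with $\sum_{\rho\in I_j}n_\rho e_\rho=1$.

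To pass from the completion to $P$, lift the $t_j$ and the $x_\rho$, modulo $t^2$, to étale neighbourhoods of a point of $D$ and of a point of $E$ above it. Then
$$\prod_{\rho\in I_j}x_\rho^{e_\rho}=t_jv_j,\qquad v_j\equiv1\pmod t.$$
Replacing $x_\rho$ by $x_\rho v_j^{-n_\rho}$ makes (3) exact. The resulting maps to $U_\tau$ and to $\operatorname{Spec}A_\sigma$ are étale modulo $t$, and $t$ is a non-zero-divisor on all the schemes involved. By the local criterion of flatness, they are étale at the chosen points.

So $P$ is smooth over $\mathbb Z[1/\mathrm N(\mathfrak n)]$ along $E$, with $E$ given by $\prod x_\rho=0$. Away from $E$ it is smooth over $M$. This proves (iii).

### The semi-abelian scheme and its action.

Assume from now on the hypothesis of (iv). Then $U_{\sigma\times0}=T\times\operatorname{Spec}A_\sigma$, and the monomial $1$ trivializes $\widetilde{\mathcal L}$ on it. The elements of $S_n(R)$ are therefore regular on $\widehat T$. By Lemma 1.2, sections of $\mathcal S_n$ extend to sections of $\mathcal N^{kn}$ on $G$.

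For large $n$ these sections generate $\mathcal N^{kn}$. This is clear over $M$, and it holds over $D$ because they generate $\widetilde{\mathcal L}^n$ on $\widehat U_{\sigma\times0}$. We obtain a morphism $\iota:G\to P$ with $\iota^*\mathcal L=\mathcal N^k$, which is the identity over $M$.

In a chart, the completion of $\iota$ is $\widehat U_{\sigma\times0}\to\widehat Z/Y$. This is an open immersion, since $\sigma\times0$ meets its nontrivial $Y$-translates only in $0$. Hence $\iota$ is étale and radicial, that is, an open immersion. Its image is dense because $P$ is flat over $B$.

For the action, fix a chart $R$ and put $Q=G_R\times_RP_R$. A subscript $0$ denotes the locus $t=0$. The scheme $Q$ is integral and regular. The scheme $P_0$ is connected, because $P_R$ is connected and proper over the complete ring $R$. So $Q_0=T\times P_0$ is connected.

The action of $T$ on $Z$ commutes with $Y$ and gives a formal action $\hat a:\widehat Q\to\widehat P_R$. Addition gives a rational map $a:Q\dashrightarrow P_R$. It is defined on $G_R\times G_R$, where its completion is $\hat a$.

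Consider the affine opens $W=\operatorname{Spec}C$ of $Q$ such that $W_0$ is nonempty and connected, and $\hat a(W_0)$ lies in an affine open of $P_R$. They form a basis of neighbourhoods of the points of $Q_0$. The $t$-adic completion $\widehat C$ is a regular domain, flat over $C$, and $\hat a$ induces a morphism $\operatorname{Spec}\widehat C\to P_R$. Call $W$ *good* if this morphism agrees with $a$ at the generic point.

If $W'\subset W$ are two such opens, then $\widehat C\to\widehat C'$ is flat. So $W$ is good if and only if $W'$ is. Small opens in $G_R\times G_R$ are good, and $Q_0$ is connected, so every $W$ is good.

Consequently $a$ pulls back the functions on the chosen affine open of $P_R$ into $\operatorname{Frac}(C)\cap\widehat C$. By faithful flatness, such functions are regular at every point of $W_0$. Thus $a$ is defined along $Q_0$, with completion $\hat a$. It is also defined where $t\ne0$.

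These extensions are unique, since $M$ is schematically dense in $B$. They therefore descend to a morphism $G\times_BP\to P$, and the axioms of an action hold by density. This proves (iv).

### Logarithmic differentials and higher direct images.

Differentiating the action gives a map $\Omega^1_{P/B}\to\overline f^*\underline\omega^{\oplus s}$, which is the usual isomorphism over $M$. On $\widehat Z$, the relative logarithmic differentials are free on the forms $\operatorname{dlog}\mathfrak X^\alpha$, for $\alpha$ in a basis of $\mathfrak a^s$. The action there is the torus action, so our map sends these forms to a basis of $e^*\Omega^1_{\widehat T}$. Hence the isomorphism over $M$ and its inverse are both regular along $E$. This proves (v).

By (v) and the projection formula, it suffices to prove (vi) for $b=0$. Put $\mathcal H^a=R^a\overline f_*\mathcal O_P$. These sheaves are locally free, and the cup product $\bigwedge^a\mathcal H^1\to\mathcal H^a$ is an isomorphism. Over $M$ this is classical. At a point of $D$, it follows from Proposition 2.3 and flat base change, using a chart in which the point lies on $t_1=\dots=t_r=0$.

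It remains to extend to $B$ the isomorphism defined over $M$ by $\lambda$,
$$\gamma:\mathcal H^1|_M=(\operatorname{Lie}\mathcal A^t)^{\oplus s}\xrightarrow{\ \sim\ }(\operatorname{Lie}\mathfrak G\otimes_{\mathfrak o}\mathfrak c)^{\oplus s}|_M .$$
Both sheaves are locally free on $B$, which is regular along $D$. It is therefore enough to check that $\gamma$ is an isomorphism at each generic point $\eta$ of $D$. Such a point has characteristic zero.

Contracting $c_1(\mathcal L)$ with the vector fields of the action gives a map $\kappa:\operatorname{Lie}G\to\mathcal H^1$ on all of $B$. Over $M$ it is, up to sign, the differential of the polarization attached to $\mathcal N^k$. Since $\mathcal L_{\mu_i}$ induces the polarization $2\lambda\circ\mu_i$, we have
$$\gamma\kappa(v_1,\dots,v_s)=\pm2k\,(v_1\otimes\mu_1,\dots,v_s\otimes\mu_s).$$
So $\gamma\kappa$ extends to an isomorphism at $\eta$. By Proposition 2.3, $\kappa$ is also an isomorphism at $\eta$, because the pairing $2k\operatorname{Tr}(\sum\mu_i\beta_il_i)$ is nondegenerate over $\mathbb Q$. Hence so is $\gamma$.

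The isomorphisms of (vi) so obtained are the unique extensions of the usual ones over $M$. In particular, they are canonical. $\square$
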